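\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scal}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ret}{Ret}

\begin{document}

\title{Sweeping processes beyond bounded variation\\ without an interior condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sweeping processes in a Hilbert space driven by an $r$-prox-regular set whose motion is regulated. Earlier well-posedness results require bounded variation (or retraction) of the motion, or a condition on the interior of the set. With no assumption on the interior, we prove that motions of bounded $\Phi$-variation, where $\Phi$ has growth exponent below $3/2$, always give a well-posed problem if and only if $\int_0^1\Phi(s)s^{-2}\dd s=\infty$. For convex sets, bounded $p$-variation with $p<2$ suffices. Both ranges of exponents are optimal. Under the interior condition, every regulated motion is allowed. In all cases the motion is measured by the one-sided excess, and jumps of any size below $r$ are admitted.
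\end{abstract}

\section*{Introduction}

A sweeping process describes a point $\xi(t)$ of a real Hilbert space $X$ which is kept in a moving closed set $C(t)$ by reactions normal to that set. Formally,
\[
-\dot\xi(t)\in N_{C(t)}(\xi(t))\quad\text{for }t\in(0,T),\qquad \xi(0)=\xi_0\in C(0).
\]
Moreau \cite{Mor} solved this problem for convex sets by the \emph{catching-up algorithm}, which projects the point successively onto $C(t_1),C(t_2),\dots$ He assumed bounded \emph{retraction}, that is, bounded variation with respect to the excess $e(Z,Z')=\sup_{z\in Z}\dist(z,Z')$. For uniformly prox-regular sets of bounded variation see, e.\,g., \cite{ET}.

Motions of unbounded variation have been treated by requiring interior points, which force $\xi$ to have bounded variation. This was done for convex sets in \cite{KP,MM,KL} and for continuous prox-regular sets in \cite{CMM}. Krej\v c\'\i, Monteiro and Recupero \cite[Theorem 4.2]{KMR} considered $r$-prox-regular sets $C(t)=u(t)-Z(w(t))$ with right-continuous regulated $u,w$, and with jumps smaller than $r/M$, where $M=(9+\sqrt{65})/4\approx4.27$. They proved existence, uniqueness and convergence of the algorithm if either the sets have uniformly non-empty interior, or the data have bounded variation.

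Each alternative has since been refined. Recupero \cite{Rec} allows bounded retraction and all jumps smaller than $r$. Recupero and Stra \cite{RS} allow motions which are continuous with respect to the excess, under an interior cone condition. The relation between different notions of $BV$ solution is studied in \cite{GV}. Work on rough or stochastic perturbations \cite{CMR,FS,GKV} also uses constraints with interior points. We know of no general result in which both alternatives fail.

This paper determines how far one can go in that situation. We measure the motion by $\Ret_\Phi C=\sup\sum_j\Phi\big(e(C(t_{j-1}),C(t_j))\big)$, where $\Phi(s)/s$ is nondecreasing and $\Phi(s)/s^p$ is nonincreasing. Jumps of any size below $r$ are allowed. The results are as follows.
\begin{itemize}
\item For arbitrary prox-regular sets and $p<3/2$, the problem is well posed for all $C$ with $\Ret_\Phi C<\infty$ \emph{if and only if} $\Phi$ satisfies the Osgood condition
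\begin{equation}\tag{O}\label{O}
\int_0^1\frac{\Phi(s)}{s^2}\dd s=\infty .
\end{equation}
In particular, log-Lipschitz motions are allowed. If \eqref{O} fails, uniqueness fails already for a fixed planar set translated along a line. For $p=3/2$ the solution may blow up even if \eqref{O} holds.
\item For arbitrary convex sets, the problem is well posed when $\Phi(s)=s^p$ with $p<2$. This covers motions which are H\"older continuous with exponent above $1/2$. For $p=2$ the algorithm may diverge.
\item Under the interior condition, the problem is well posed for every motion which is regulated with respect to the excess.
\end{itemize}
The first two statements are the main contribution. The third one extends the first alternative of \cite{KMR} to the optimal constant $M=1$ and to the excess, and it uses the variation estimate from that paper.

Without interior points $\xi$ need not have bounded variation, so the usual variational inequality is unavailable. We replace it by a local inequality, in the spirit of Davie's approach to rough equations \cite{Dav}, and show that the two formulations agree for functions of bounded variation. The key estimate, Proposition \ref{key}, is proved by induction over scales, an idea going back to Young \cite{You}. At each scale, prox-regularity lets us reduce the accumulated curvature term at the price of a larger additive error. An Osgood threshold for uniqueness was found by Gassiat \cite{Gas} in the different setting of reflected equations with multiplicative rough noise.

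Section \ref{s1} contains the geometric lemmas, and Section \ref{s2} formulates the problem. The discrete estimates are derived in Section \ref{s3}. The main theorem is stated and proved in Section \ref{s4}, and Section \ref{s5} shows that its hypotheses are sharp.

\section{Prox-regular sets}\label{s1}

Throughout, $0<r\le\infty$ and $a/\infty=0$. The Hausdorff distance is $d_H(Z,Z')=\max\{e(Z,Z'),e(Z',Z)\}$, and $B_\rho(x)$ is the closed ball.

\begin{definition}
A nonempty closed set $Z\subset X$ is \emph{$r$-prox-regular} if every $y$ with $\dist(y,Z)<r$ has a unique nearest point $q=P_Zy$ in $Z$, and
\begin{equation}\label{prox}
\scal{y-q,z-q}\le\frac{|y-q|}{2r}|z-q|^2\qquad\forall z\in Z.
\end{equation}
\end{definition}

This is one of the standard equivalent definitions, see \cite{PRT} and \cite[Lemma 1.3]{KMR}. We do not require connectedness. The value $r=\infty$ corresponds to convex sets. In this section $Z$ and $\tilde Z$ are $r$-prox-regular. The first lemma is a form of weak convexity, cf.\ \cite{Via}.

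\begin{lemma}\label{chord}
For $y,z\in Z$ and $\lambda\in(0,1]$ we have $\dist(y+\lambda(z-y),Z)\le\frac{\lambda}{2r}|z-y|^2$.
\end{lemma}

\begin{proof}
Put $m=y+\lambda(z-y)$, $L=|z-y|$ and $d=\dist(m,Z)\le\min\{\lambda,1-\lambda\}L$. The claim is clear if $L\ge2r$. Otherwise $d<r$. We test \eqref{prox} for $m$ with $y$ and with $z$, and add the results with weights $1-\lambda$ and $\lambda$. This gives $d^2\le\frac d{2r}(d^2+\lambda(1-\lambda)L^2)\le\frac{d}{2r}\lambda L^2$.
\end{proof}

For $y\in X$ and $a,b\ge0$, let $S_Z(y;a,b)$ be the set of all $y'\in X$ such that
\begin{equation}\label{S}
|y'-z|^2\le(1+a)|y-z|^2+b\qquad\forall z\in Z.
\end{equation}
With $v=y-y'$, this is equivalent to
\begin{equation}\label{S2}
|v|^2+2\scal{v,z-y}\le a|z-y|^2+b\qquad\forall z\in Z.
\end{equation}

\begin{lemma}\label{calc}
Let $y'\in S_Z(y;a,b)$ and $v=y-y'$.
\begin{itemize}
\item[\rm(a)] If $\dist(z,Z)\le\ve$, then $|y'-z|^2\le(1+2a)|y-z|^2+b+2a\ve^2+2\ve|v|$.
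\item[\rm(b)] If $y\in Z$, then $|v|^2\le b$, and $y'\in S_Z(y;\,4\lambda a+|v|/r,\ b/\lambda)$ for all $\lambda\in(0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $z'\in Z$ we have
\[
|y'-z|^2-|y-z|^2=|y'-z'|^2-|y-z'|^2+2\scal{v,z-z'}\le a|y-z'|^2+b+2|v||z-z'|.
\]
Use $|y-z'|^2\le2|y-z|^2+2|z-z'|^2$ and take the infimum over $z'$.

(b) The choice $z=y$ gives $|v|^2\le b$. Now let $z\in Z$, $L=|z-y|$ and $m=y+\lambda(z-y)$. Test \eqref{S2} with $z_k\in Z$ such that $|z_k-m|\to\dist(m,Z)$. Since $\dist(m,Z)\le\lambda L$, we have $\limsup|z_k-y|\le2\lambda L$. Lemma \ref{chord} yields
\[
|v|^2+2\lambda\scal{v,z-y}\le4a\lambda^2L^2+b+\frac{\lambda|v|}{r}L^2 .
\]
Divide by $\lambda$ and use $|v|^2\le|v|^2/\lambda$.
\end{proof}

\begin{lemma}\label{proj}
{\rm(a)} If $d=\dist(y,Z)\le r/2$ and $\dist(z,Z)\le\ve\le r/2$, then
\[
|P_Zy-z|^2\le(1+4d/r)|y-z|^2+4d\ve .
\]
{\rm(b)} Let $\theta\in(0,1)$ and $d_H(Z,\tilde Z)\le\ve\le r$. Assume that $\dist(y,Z)$ and $\dist(\tilde y,\tilde Z)$ are at most $d\le\theta r$. Then, with a constant $c$ depending only on $\theta$,
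\[
|P_Zy-P_{\tilde Z}\tilde y|^2\le(1+cd/r)|y-\tilde y|^2+cd\ve .
\]
\end{lemma}

\begin{proof}
(a) By \eqref{prox}, $|y-z'|^2\ge(1-d/r)|P_Zy-z'|^2$ for $z'\in Z$. Hence $P_Zy\in S_Z(y;2d/r,0)$, and Lemma \ref{calc}(a) applies.

(b) Denote the projections by $q,\tilde q$, and put $Q=|q-\tilde q|$, $E=|y-\tilde y|$. Testing \eqref{prox} with points of $Z$ close to $\tilde q$ gives $\scal{y-q,\tilde q-q}\le\frac d{2r}(Q+\ve)^2+d\ve$. Add the symmetric inequality, and fix $\kappa>0$ with $(1+\kappa)\theta<1$. With $\beta=(1+\kappa)d/r$ we get
\[
Q^2\le EQ+\frac dr(Q+\ve)^2+2d\ve\le EQ+\beta Q^2+\Big(3+\frac1\kappa\Big)d\ve .
\]
Therefore $Q^2\le(1-\beta)^{-2}E^2+2(1-\beta)^{-1}(3+1/\kappa)d\ve$, which proves the claim.
\end{proof}

\section{Statement of the problem}\label{s2}

Let $C(t)$, $t\in[0,T]$, be $r$-prox-regular sets, and write $e(s,t)=e(C(s),C(t))$. We call a division $0=t_0<\dots<t_m=T$ an \emph{$\ve$-division} if $e(s,t)\le\ve$ whenever $t_{j-1}\le s\le t<t_j$. Our standing assumptions are:
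\begin{itemize}
\item[(R)] an $\ve$-division exists for every $\ve>0$;
\item[(J)] $\limsup_{s\to t-}e(s,t)<r$ for every $t\in(0,T]$.
\end{itemize}
The sets $u(t)-Z(w(t))$ of \cite{KMR} satisfy (R), and their jump restriction implies (J). The bound in (J) is optimal: if $C(t)$ is the complement of an open disc of radius $r$, a jump of size $r$ can place $\xi(t-)$ at its centre.

If $r<\infty$, take an $r/2$-division and insert a point slightly to the left of each $t_j>0$. This gives a division $\pi_0$ and a number $\theta\in(0,1)$ such that
\begin{equation}\label{theta}
e(s,t)\le\theta r\quad\text{whenever $s\le t$ lie in one closed interval of $\pi_0$.}
\end{equation}
After a slight increase of $\theta$, \eqref{theta} also holds for all moving sets $\tilde C$ with $\sup_td_H(C(t),\tilde C(t))$ small enough. For $r=\infty$ the excess will always be finite, and we take $\pi_0=\{0,T\}$, $\theta=1/2$.

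Fix $\xi_0\in C(0)$. A right-continuous regulated function $\xi:[0,T]\to X$ is \emph{admissible} if $\xi(0)=\xi_0$ and
\begin{equation}\label{jump}
\xi(t)=P_{C(t)}\xi(t-)\in C(t)\qquad\forall t\in(0,T].
\end{equation}
By \eqref{theta}, its jumps are at most $\theta r$. We write $\|\cdot\|$ for the sup-norm and $V(\xi)(t)=\Var_{[0,t]}\xi$.

\begin{definition}
A \emph{$BV$ solution} is an admissible function of bounded variation such that
\begin{equation}\label{VI}
\int_0^T\scal{\zeta-\xi,\dd\xi}+\frac1{2r}\int_0^T|\zeta-\xi|^2\dd V(\xi)\ge0
\end{equation}
for every regulated $\zeta$ with $\zeta(t)\in C(t)$ for all $t$.
\end{definition}

This is the Kurzweil inequality of \cite[Problem 2.3]{KMR}. The integrals coincide with Lebesgue--Stieltjes integrals over $(0,T]$. For jumps of $\xi$ shorter than $r$, the rule \eqref{jump} follows from \eqref{VI}. We state it explicitly because uniqueness requires it: for the constant set $\{|x|\ge r\}$ and $|\xi_0|=r$, a jump from $\xi_0$ to $-\xi_0$ satisfies \eqref{VI}.

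For $r<\infty$, we use the interior condition in the form
\begin{equation}\tag{I}\label{I}
\exists\rho\in(0,r)\ \ \forall t\ \ \forall x\in C(t)\ \ \exists\bar x:\quad|x-\bar x|^2\le2r\rho,\quad B_{3\rho}(\bar x)\subset C(t).
\end{equation}
It follows from the uniformly non-empty interior condition of \cite[Definition 1.4]{KMR}, and hence from the uniform interior cone condition, see \cite[Lemma 1.6]{KMR}.

For $p\ge1$, let $\F_p$ be the class of functions $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0<\Phi(1)$ such that $\Phi(s)/s$ is nondecreasing and $\Phi(s)/s^p$ is nonincreasing. Such a $\Phi$ is a homeomorphism, and its inverse $\omega=\Phi^{-1}$ satisfies
\begin{equation}\label{om}
\mu\,\omega(h)\le\omega(\mu h)\le\mu^{1/p}\omega(h)\qquad\text{for }0\le\mu\le1.
\end{equation}
For example, $s\log^{-\beta}(a+1/s)$ with $\beta\ge0$ belongs to $\F_{5/4}$ if $a$ is large. It satisfies \eqref{O} exactly when $\beta\le1$.

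The \emph{$\Phi$-retraction} $\Ret_\Phi C$ is the supremum of $\sum_j\Phi(e(t_{j-1},t_j))$ over all divisions. A \emph{control} is a nondecreasing right-continuous function $g:[0,T]\to\R$. If $\Ret_\Phi C<\infty$, there is a control with $0\le g\le\Ret_\Phi C$ and
\begin{equation}\label{control}
e(s,t)\le\omega(g(t)-g(s))\qquad\text{for }s<t.
\end{equation}
Indeed, let $R(t)$ be the $\Phi$-retraction on $[0,t]$, and put $g(t)=R(t+)$, $g(T)=R(T)$. For $s<s'<t$ we have $e(s,t)\le e(s,s')+\omega(R(t)-R(s'))$, and $e(s,s')\to0$ as $s'\to s+$ by (R).

If $C(t)=\{u(t)\}$, then $\xi=u$. So a notion of solution that covers $\Ret_\Phi C<\infty$ must allow unbounded variation.

\begin{definition}
An admissible function $\xi$ is a \emph{$\Phi$-solution} if there are a control $g$ and a constant $K\ge1$ such that
\begin{equation}\label{loc}
|\xi(t)-z|^2\le\Big(1+\frac{K\eta}{r}\Big)|\xi(s)-z|^2+K\eta^2\qquad\forall z\in C(s)
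\end{equation}
whenever $s<t$ and $\eta:=\omega(g(t)-g(s))\le r/K$.
\end{definition}

The property persists if we increase $K$ or add another control to $g$. If $\xi$ is differentiable at $s$ and $\eta=O(t-s)$, then division of \eqref{loc} by $t-s$ shows that $-\dot\xi(s)$ is a proximal normal to $C(s)$.

The choice $z=\xi(s)$ gives $|\xi(t)-\xi(s)|\le\sqrt K\eta$. Only boundedly many intervals of a division can have $\eta>r/K$. Hence a $\Phi$-solution has bounded $\Phi$-variation.

\section{Discrete sweeping processes}\label{s3}

For a division $\pi=\{t_0<\dots<t_m\}\supset\pi_0$, the catching-up algorithm $\xi_j=P_{C(t_j)}\xi_{j-1}$ is well defined by \eqref{theta}. Let $\xi^\pi$ be the right-continuous step function equal to $\xi_j$ on $[t_j,t_{j+1})$, with $\xi^\pi(T)=\xi_m$.

\subsection{A priori estimates}

In this subsection $C_0,\dots,C_n$ are $r$-prox-regular, $\xi_0\in C_0$, and $\xi_j=P_{C_j}\xi_{j-1}$. The first estimate is a one-sided variant of \cite[Proposition 3.2]{KMR}.

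\begin{lemma}\label{var}
Assume that $e(C_i,C_j)\le\rho<r<\infty$ for $i\le j$, that $B_{3\rho}(\bar x)\subset C_0$, and that $|\xi_0-\bar x|^2\le2r\rho$. Then $\sum_j|\xi_j-\xi_{j-1}|\le r$.
\end{lemma}

\begin{proof}
Put $U_j=|\xi_j-\bar x|^2$, and suppose that $v=\xi_{j-1}-\xi_j\ne0$. By \eqref{prox}, the point $c=\xi_j+rv/|v|$ has distance $r$ from $C_j$. Its distance from $B_{3\rho}(\bar x)$ is therefore at least $r-\rho>0$, so $|c-\bar x|\ge r+2\rho$. Squaring gives $2\scal{v,\xi_j-\bar x}\ge\frac{|v|}r(4r\rho-U_j)$, and thus
\[
U_{j-1}\ge U_j+\frac{|v|}{r}(4r\rho-U_j).
\]
Since $|v|<r$, induction shows that $U_j\le2r\rho$ for all $j$. Consequently $U_{j-1}-U_j\ge2\rho|v|$, and we sum over $j$.
\end{proof}

The next estimate needs no interior and does not depend on the number of steps.

\begin{proposition}\label{key}
Let $\Phi\in\F_p$, where $p<3/2$ if $r<\infty$, and $p<2$ if $r=\infty$. There is a constant $K\ge2$, depending only on $p$, with the following property. If $g_0\le\dots\le g_n$, if $e(C_i,C_j)\le\omega(g_j-g_i)$ for $i<j$, and if $\eta:=\omega(g_n-g_0)\le r/K$, then
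\[
\xi_n\in S_{C_0}(\xi_0;K\eta/r,K\eta^2).
\]
\end{proposition}

\begin{proof}
Choose an integer $N$ with $5N^{1-2/p}\le1$. If $r<\infty$, require also $180N^{2-3/p}\le1$. Put $\kappa=4N^{1/p}$. We prove by induction on $n$ that
\begin{equation}\label{ind}
\eta\le\frac r{40N}\quad\Longrightarrow\quad\xi_n\in S_{C_0}(\xi_0;2\kappa\eta/r,\kappa^2\eta^2).
\end{equation}
The assertion then holds with $K=\max\{40N,\kappa^2\}$.

Let $h=g_n-g_0$. If $h=0$, in particular if $n=0$, then $\xi_n=\xi_0$ and there is nothing to prove. Let $h>0$. Starting from $i=0$, take the largest $j\ge i$ with $g_j-g_i\le h/N$, and call $i\to j$ a block. If $j<n$, append the single step $j\to j+1$ and restart from $i=j+1$. A block and the following step together increase $g$ by more than $h/N$. So there are at most $N$ blocks and at most $N$ single steps. Each block has fewer than $n$ steps.

Fix $z\in C_0$, and note that $\dist(z,C_i)\le\eta\le r/2$ for all $i$. On a block, \eqref{om} gives $\kappa\,\omega(g_j-g_i)\le4\eta$. The induction hypothesis therefore yields $\xi_j\in S_{C_i}(\xi_i;8\eta/r,16\eta^2)$. In particular $|\xi_j-\xi_i|\le4\eta$, and Lemma \ref{calc}(a) gives
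\[
|\xi_j-z|^2\le(1+16\eta/r)|\xi_i-z|^2+32\eta^2 .
\]
For a single step, Lemma \ref{proj}(a) gives
\[
|\xi_{j+1}-z|^2\le(1+4\eta/r)|\xi_j-z|^2+4\eta^2 .
\]
The product of all the factors is at most $\exp(20N\eta/r)\le1+40N\eta/r\le2$. Hence
\[
\xi_n\in S_{C_0}(\xi_0;40N\eta/r,72N\eta^2).
\]
Now apply Lemma \ref{calc}(b) with $\lambda=72N/\kappa^2=\frac92N^{1-2/p}\le1$. The additive term becomes $\kappa^2\eta^2$. Since $|\xi_n-\xi_0|\le\kappa\eta$, the other coefficient is at most
\[
\big(720N^{2-2/p}+\kappa\big)\frac\eta r=\big(180N^{2-3/p}+1\big)\frac{\kappa\eta}r\le\frac{2\kappa\eta}r .
\]
For $r=\infty$ both sides vanish. This proves \eqref{ind}.
\end{proof}

Thus, under \eqref{control}, $\xi^\pi$ satisfies \eqref{loc} for all $s\in\pi$, with the control $g$ of \eqref{control} and with $K$ independent of $\pi$.

\subsection{Comparison of trajectories}

The following notion lets us treat discrete and exact solutions together.

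\begin{definition}
Let $\D=\{s_0<\dots<s_n\}\subset[0,T]$. A right-continuous regulated function $\xi$ with $\xi(s_0)\in C(s_0)$ is an \emph{$(\ve,\Sigma)$-trajectory of $C$ on $\D$} if there are numbers $\sigma_i\ge0$ with $\sum_{i=1}^n\sigma_i\le\Sigma$ such that, for all $i$ and all $t\in[s_{i-1},s_i)$,
\begin{align*}
&\xi(t)\in S_{C(s_{i-1})}\big(\xi(s_{i-1});\sigma_i/r,\sigma_i\ve\big),&&|\xi(t)-\xi(s_{i-1})|\le\sigma_i,\\
&\xi(s_i)=P_{C(s_i)}\xi(s_i-),&&|\xi(s_i)-\xi(s_i-)|\le\min\{\sigma_i,\theta r\}.
\end{align*}
\end{definition}

\begin{lemma}\label{comp}
Let $\xi,\tilde\xi$ be $(\ve,\Sigma)$-trajectories of $C,\tilde C$ on the same $\D$, and let $d_H(C(t),\tilde C(t))\le\ve\le r$ for all $t$. Then $Y=|\xi-\tilde\xi|^2$ satisfies
\[
\sup_{[s_0,s_n]}Y\le\exp(c\Sigma/r)\big(Y(s_0)+c\Sigma\ve\big),
\]
where $c$ depends only on $\theta$.
\end{lemma}

\begin{proof}
Let $s=s_{i-1}\le t<s_i$, $v=\xi(s)-\xi(t)$ and $\tilde v=\tilde\xi(s)-\tilde\xi(t)$. Lemma \ref{calc}(a) with $z=\tilde\xi(s)$ gives
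\[
|v|^2+2\langle v,\tilde\xi(s)-\xi(s)\rangle\le\frac{2\sigma_i}rY(s)+5\sigma_i\ve .
\]
Add the symmetric inequality, and use $|v-\tilde v|^2\le2|v|^2+2|\tilde v|^2$, $|v|^2\le\sigma_i\ve$, $|\tilde v|^2\le\tilde\sigma_i\ve$. With $\hat\sigma_i=\sigma_i+\tilde\sigma_i$ we obtain
\[
Y(t)\le(1+2\hat\sigma_i/r)Y(s)+6\hat\sigma_i\ve .
\]
By Lemma \ref{proj}(b), $Y(s_i)\le(1+c\hat\sigma_i/r)Y(s_i-)+c\hat\sigma_i\ve$. Iterate these two inequalities and enlarge $c$.
\end{proof}

\begin{lemma}\label{trI}
Assume \eqref{I}, and let $\pi_0$ be a $\rho$-division with $m_0$ intervals. Put $V=2rm_0$ and $\Sigma=4V\exp(4V/r)$. Then $\Var\xi^\pi\le V$ for all $\pi\supset\pi_0$. If $\ve\le r/2$, $\D\supset\pi_0$ is an $\ve$-division, and $\pi\supset\D$, then $\xi^\pi$ is an $(\ve,\Sigma)$-trajectory on $\D$.
\end{lemma}

\begin{proof}
By Lemma \ref{var}, each half-open interval of $\pi_0$ contributes at most $r$ to the variation. So does the jump at its right end. Let $V_i$ be the variation of $\xi^\pi$ on $[s_{i-1},s_i]$. For $z\in C(s_{i-1})$ and $t\in[s_{i-1},s_i)$, iteration of Lemma \ref{proj}(a) gives
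\[
|\xi^\pi(t)-z|^2\le\exp(4V_i/r)\big(|\xi^\pi(s_{i-1})-z|^2+4V_i\ve\big).
\]
We can therefore take $\sigma_i=4V_i\exp(4V/r)$.
\end{proof}

Now let $g$ satisfy \eqref{control} and $g(T)-g(0)\le G$. For $s<t$ and $\ve>0$ we define a division $\D(s,t,\ve)$ of $[s,t]$. Put $s_0=s$. Let $s_i$ be the first $\tau\in(s_{i-1},t]$ with $g(\tau)-g(s_{i-1})\ge\Phi(\ve)$, or $s_i=t$ if there is none. We stop at $s_n=t$.

\begin{lemma}\label{trP}
Let $p$ be as in Proposition \ref{key}. Let $\xi$ be either a $\Phi$-solution with data $g,K$, or a function $\xi^\pi$ with $\pi\supset\pi_0\cup\D(s,t,\ve)$ and $K$ as in that proposition. If $\ve\le r/K$, then $\xi$ is an $(\ve,\Sigma)$-trajectory on $\D(s,t,\ve)$ with
\begin{equation}\label{Sigma}
\Sigma=K\ve+(K+1)\frac{\ve}{\Phi(\ve)}\big(g(t-)-g(s)\big)+\omega(G).
\end{equation}
\end{lemma}

\begin{proof}
On $[s_{i-1},s_i)$, inequality \eqref{loc} holds with initial time $s_{i-1}$ and with $\eta\le\ve$. So we may take $\sigma_i=K\ve+d_i$, where $d_i=|\xi(s_i)-\xi(s_i-)|$. Put $h_i=g(s_i)-g(s_{i-1})$. Then $d_i\le\omega(h_i)$ by \eqref{control}, and in particular $d_n\le\omega(G)$.

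For $i<n$ we have $h_i\ge\Phi(\ve)$. Since $\omega(h)/h$ is nonincreasing, this gives $\sigma_i\le(K+1)h_i\ve/\Phi(\ve)$. Finally, $\sum_{i<n}h_i\le g(t-)-g(s)$.
\end{proof}

\section{Regulated moving sets}\label{s4}

We say that $\xi^\pi$ \emph{converges under refinement} to $\xi$ if for each $\delta>0$ there is a division $\pi_1$ such that $\|\xi^\pi-\xi\|\le\delta$ for all $\pi\supset\pi_1$.

\begin{theorem}\label{main}
Let $C$ satisfy {\rm(R)} and {\rm(J)}, let $\xi_0\in C(0)$, and assume one of the following.
\begin{itemize}
\item[\rm(i)] $r<\infty$, and \eqref{I} holds.
\item[\rm(ii)] $r<\infty$, and $\Ret_\Phi C<\infty$ for some $\Phi\in\F_p$ with $p<3/2$ which satisfies \eqref{O}.
\item[\rm(iii)] The sets are convex $(r=\infty)$, and $\Ret_\Phi C<\infty$ for $\Phi(s)=s^p$ with $1\le p<2$.
\end{itemize}
Then $\xi^\pi$ converges under refinement to a function $\xi$.

In case {\rm(i)}, $\xi$ is the unique $BV$ solution. In cases {\rm(ii)} and {\rm(iii)}, $\xi$ is the unique $\Phi$-solution. In these two cases a $BV$ solution exists if and only if $\xi$ has bounded variation, and it then equals $\xi$.
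\end{theorem}

The two alternatives of \cite[Theorem 4.2]{KMR} are contained in (i) and in (ii) with $\Phi(s)=s$. In the latter case $\xi$ always has bounded variation.

\begin{theorem}\label{dep}
Let $C$ be as in Theorem \ref{main}. Let $C_k$ be $r$-prox-regular moving sets which satisfy {\rm(R)} and the same alternative as $C$, with the same $\rho$, or with the same $\Phi$ and $\sup_k\Ret_\Phi C_k<\infty$. Assume that $\Delta_k=\sup_td_H(C(t),C_k(t))\to0$ and that the initial values converge to $\xi_0$. Then the corresponding solutions $\xi^{(k)}$ exist for large $k$ and converge uniformly to $\xi$. In case {\rm(iii)}, for large $k$ and a constant $c'$ independent of $k$,
\[
\|\xi-\xi^{(k)}\|^2\le|\xi_0-\xi^{(k)}(0)|^2+c'\Delta_k^{2-p}.
\]
\end{theorem}

Both theorems rest on the following stability statement.

\begin{proposition}\label{stab}
Let $C$ be as in Theorem \ref{main}. In cases {\rm(ii)} and {\rm(iii)}, fix $G\ge2\Ret_\Phi C$. For every $\delta>0$ there is $\Delta>0$ with the following property. Let $\tilde C$ be $r$-prox-regular and satisfy {\rm(R)} and the same alternative, with the same $\rho$, or with the same $\Phi$ and $2\Ret_\Phi\tilde C\le G$. Let $\sup_td_H(C(t),\tilde C(t))\le\Delta$ and $|\xi_0-\tilde\xi_0|^2\le\Delta$. Then there is a division $\pi_1$ such that $\|\xi^\pi-\tilde\xi^{\pi'}\|^2\le\delta$ for all $\pi,\pi'\supset\pi_1$.
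\end{proposition}

\begin{proof}
We take $\Delta\le\min\{1,r/2\}$ so small that \eqref{theta} holds for $\tilde C$. Put $Y=|\xi^\pi-\tilde\xi^{\pi'}|^2$.

\emph{Case} (i). Refine $\pi_0$ to a $\rho/2$-division for $C$. For $\Delta\le\rho/4$ it is a $\rho$-division for $\tilde C$. Let $\pi_1\supset\pi_0$ be a $\Delta$-division for both moving sets. Lemmas \ref{trI} and \ref{comp} give $Y\le\exp(c\Sigma/r)(1+c\Sigma)\Delta$, where $\Sigma$ does not depend on $\Delta$.

In the other two cases, let $g$ be the sum of the controls of $C$ and $\tilde C$.

\emph{Case} (iii). Take $\pi_1=\D(0,T,\Delta)$. Then \eqref{Sigma} gives $\Sigma=O(\Delta^{1-p})$, and Lemma \ref{comp} yields
\begin{equation}\label{conv}
Y\le Y(0)+c'\Delta^{2-p}.
\end{equation}

\emph{Case} (ii). We may assume $\delta\le\min\{1,r/K\}$. Put
\[
\Sigma_0=2K+1+\omega(G),\qquad\Lambda=2\exp(c\Sigma_0/r)(1+c\Sigma_0).
\]
Let $\Delta\le\ve\le\delta$, and let $\pi,\pi'\supset\pi_0\cup\D(s,t,\ve)$. Lemmas \ref{trP} and \ref{comp} show that
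\begin{equation}\label{stage}
Y(s)\le\ve\ \text{ and }\ g(t-)-g(s)\le\frac{\Phi(\ve)}{\ve}\quad\Longrightarrow\quad Y\le\Lambda\ve\ \text{ on }[s,t].
\end{equation}
Put $\ve_k=\Lambda^{-k}\delta$. Since $\Phi(s)/s$ is nondecreasing,
\[
\int_{\ve_{k+1}}^{\ve_k}\frac{\Phi(s)}{s^2}\dd s\le\frac{\Phi(\ve_k)}{\ve_k}\log\Lambda .
\]
By \eqref{O} there is $n$ with $\sum_{k=1}^n\Phi(\ve_k)/\ve_k>G$. This $n$ does not depend on $\tilde C$, and we require $\Delta\le\ve_n$.

Put $\tau_n=0$. For $k=n,n-1,\dots$, let $\tau_{k-1}$ be the first $t>\tau_k$ with $g(t)-g(\tau_k)\ge\Phi(\ve_k)/\ve_k$, or $\tau_{k-1}=T$ if there is none. By the choice of $n$, we reach $T$ after at most $n$ stages. Let $\pi_1$ be the union of $\pi_0$ and all the divisions $\D(\tau_k,\tau_{k-1},\ve_k)$. Starting from $Y(0)\le\ve_n$, \eqref{stage} gives successively $Y\le\ve_{k-1}$ on $[\tau_k,\tau_{k-1}]$. Hence $Y\le\delta$ on $[0,T]$.
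\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dep}]
\emph{Step 1: convergence.} Proposition \ref{stab} with $\tilde C=C$ shows that $\xi^\pi$ is a Cauchy net. So it has a right-continuous regulated uniform limit $\xi$. Any given $t$ belongs to all sufficiently fine $\pi$, and then $\xi^\pi(t)=P_{C(t)}\xi^\pi(t-)$. By Lemma \ref{proj}(b) this identity passes to the limit, so $\xi$ is admissible. Theorem \ref{dep} follows by passing to the limit in Proposition \ref{stab} and in \eqref{conv}.

\emph{Step 2: $\Phi$-solutions.} In cases (ii) and (iii), $\xi^\pi$ satisfies \eqref{loc} once $s\in\pi$. Hence $\xi$ is a $\Phi$-solution, with $g$ from \eqref{control} and $K$ from Proposition \ref{key}. For two $\Phi$-solutions we can choose a common $K$ and a common control satisfying \eqref{control}. The proof of Proposition \ref{stab} used only Lemmas \ref{trP} and \ref{comp}, so it applies to this pair. It gives a squared distance at most $\delta$ for every $\delta>0$, which proves uniqueness.

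\emph{Step 3: if $\xi$ has bounded variation, it satisfies \eqref{VI}.} In case (i), bounded variation follows from Lemma \ref{trI}. We first claim, in all three cases, that for $\delta\in(0,1)$ any division has a refinement $\D$ on which $\xi$ is an $(\ve,\Sigma)$-trajectory with
\begin{equation}\label{small}
\ve\Sigma(1+\Sigma/r)\le\delta .
\end{equation}
In case (i), pass to the limit in Lemma \ref{trI} along a sequence of divisions for which the $\sigma_i$ converge. There $\Sigma$ does not depend on $\ve$. In the other cases, apply Lemma \ref{trP} on each interval of the given division. This gives $\Sigma=O(\ve^{1-p})$. The left side of \eqref{small} is then $O(\ve^{3-2p})$ in case (ii) and $O(\ve^{2-p})$ in case (iii). The claim follows.

Let $\zeta$ be a test function and $f=\zeta-\xi$. Let $f^\D$ equal $f(s_{i-1})$ on $[s_{i-1},s_i)$, with $f^\D(T)=f(T)$. Lemma \ref{calc}(b) and \eqref{S2} give, with $v_i=\xi(s_i-)-\xi(s_{i-1})$,
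\[
\scal{f(s_{i-1}),v_i}+\frac{|v_i|}{2r}|f(s_{i-1})|^2\ge-\frac{2\lambda\sigma_i}{r}\|f\|^2-\frac{\sigma_i\ve}{2\lambda}.
\]
At the points $s_i$ we use \eqref{jump} and \eqref{prox}. Summing, and choosing $\lambda=\sqrt\delta/(1+\Sigma/r)$, we obtain
\[
\int_0^T\scal{f^\D,\dd\xi}+\frac1{2r}\int_0^T|f^\D|^2\dd V(\xi)\ge-\sqrt\delta\,\Big(2\|f\|^2+\frac12\Big).
\]
It remains to note that $f^\D\to f$ in $L^1(\mathrm dV(\xi))$ under refinement. Indeed, $f$ has small oscillation on the open intervals of a suitable division, and short open intervals to the right of its points have small measure. Letting $\delta\to0$ gives \eqref{VI}.

\emph{Step 4: every $BV$ solution $\tilde\xi$ equals $\xi$.} Let $t_*$ be the supremum of those $t$ for which $\tilde\xi=\xi$ on $[0,t]$. By \eqref{jump} the two functions agree at $t_*$. Suppose that $t_*<T$. We show that they agree on some interval $[t_*,t_1]$ with $t_1>t_*$, which is a contradiction.

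We use two standard facts. First, \eqref{VI} can be restricted to $(s,t]$, by taking the test function equal to the solution elsewhere. Second, for right-continuous $f$ of bounded variation, integration by parts gives $\int_s^t\scal{f,\dd f}\ge\frac12|f(t)|^2-\frac12|f(s)|^2$.

In case (i), choose $t_1$ so that both variations on $[t_*,t_1]$ are at most $r/4$. Test each of the two inequalities with the other solution and add. This gives $\frac12|\xi(t)-\tilde\xi(t)|^2\le\frac14\sup_{[t_*,t_1]}|\xi-\tilde\xi|^2$ on $[t_*,t_1]$, so the functions agree there.

In cases (ii) and (iii), choose $t_1$ with $\Var_{[t_*,t_1]}\tilde\xi\le r/4$. Consider an interval $[s_{i-1},s_i]\subset[t_*,t_1]$ of a division $\D(s,t,\ve)$ with $\ve\le r/K$, and let $V_i$ be the variation of $\tilde\xi$ on it. Given $z\in C(s_{i-1})$, test with the $\Phi$-solution that starts from $z$ at time $s_{i-1}$. By Step 2 it stays within $\sqrt K\ve$ of $z$ on $[s_{i-1},s_i)$. Hence $W=\sup_{[s_{i-1},s_i)}|\tilde\xi-z|^2$ satisfies
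\[
W\le|\tilde\xi(s_{i-1})-z|^2+2\sqrt K\ve V_i+\frac{2V_i}r(W+K\ve^2).
\]
It follows that $W\le(1+4V_i/r)|\tilde\xi(s_{i-1})-z|^2+8KV_i\ve$. So $\tilde\xi$ is a trajectory with $\sigma_i=8KV_i$. The proof of Proposition \ref{stab} now applies to $\xi$ and $\tilde\xi$ on $[t_*,t_1]$, with $\Sigma$ and $\Sigma_0$ increased by $8K\Var\tilde\xi$. It shows that they agree there.
\end{proof}

In finite dimension, condition \eqref{O} is not needed for existence.

\begin{theorem}\label{peano}
Let $\dim X<\infty$, let {\rm(R)} and {\rm(J)} hold, and let $\Ret_\Phi C<\infty$ for some $\Phi\in\F_p$ with $p<3/2$. Then a $\Phi$-solution exists for every $\xi_0\in C(0)$.
\end{theorem}

\begin{proof}
By Lemma \ref{trP} with a fixed $\ve$, the functions $\xi^\pi$ are uniformly bounded for fine $\pi$. By Tychonoff's theorem a subnet converges pointwise. For each small $\ve$ and all fine $\pi$, the oscillation of $\xi^\pi$ on each half-open interval of $\D(0,T,\ve)$ is at most $2\sqrt K\ve$. The convergence is therefore uniform. The limit is a $\Phi$-solution as in Steps 1 and 2.
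\end{proof}

\begin{remark}
In (ii), the monotonicity of $\Phi(s)/s^p$ can be replaced by a lower bound. Let $\Phi$ be convex with $\Phi(0)=0$, let it satisfy \eqref{O}, and let $\Phi(s)\ge c_0s^q$ on $[0,1]$, where $c_0>0$ and $1\le q<3/2$. Fix $p\in(q,3/2)$ and put $\Psi(s)=\inf_{0<\mu\le1}\mu^{-p}\Phi(\mu s)$. Then $\Psi\in\F_p$ and $\Psi\le\Phi$. Let $m=(p-1)/(p-q)$. Treating $\mu s\ge s^m$ and $\mu s<s^m$ separately, we find $\Psi(s)/s\ge\min\{c_0,\Phi(s^m)/s^m\}$ for $s\le1$. Hence $\Psi$ satisfies \eqref{O}, and Theorem \ref{main} applies with $\Psi$.
\end{remark}

\section{Less regular inputs}\label{s5}

We now show that neither condition in (ii), nor the condition in (iii), can be relaxed. Throughout this section $T=1$.

\subsection{The Osgood condition is necessary}

Let $Z\subset\R^2$ be the complement of the two open unit discs centred at $(0,\pm1)$. It is $1$-prox-regular and has a cusp at the origin. A cusp was used in \cite{KMR} to show that the variation bound needs an interior condition. We show that it also destroys uniqueness.

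For $k\ge1$, let the graph of $\phi$ on $I_k=[2^{-k},2^{1-k}]$ consist of $4^k$ equal triangular teeth of height $4^{-k}$, based on the zero level. Put $\phi(0)=0$, $u=(0,\phi)$ and $C(t)=u(t)-Z$.

\begin{theorem}\label{cusp}
Let $\Phi\in\F_p$ with $p<3/2$ violate \eqref{O}. Then $\Ret_\Phi C<\infty$, and there are two distinct $\Phi$-solutions with $\xi_0=0$. Both are continuous on $[0,1]$ and are absolutely continuous $BV$ solutions on every $[\tau,1]$ with $\tau>0$.
\end{theorem}

\begin{proof}
Let $g(0)=0$ and $\dot g=4^k\Phi(4^{-k})|\dot\phi|$ on $I_k$. Since \eqref{O} fails, $g(1)=2\sum_k4^k\Phi(4^{-k})$ is finite. Any increment $\phi(t)-\phi(s)$ is also realized on a subinterval of $[s,t]$ lying in one side of one tooth. As $\Phi(\sigma)/\sigma$ is nondecreasing, we get $\Phi(|\phi(t)-\phi(s)|)\le g(t)-g(s)$. So \eqref{control} holds.

On $[2^{-n},1]$ the input $u$ is Lipschitz. By \cite[Corollary 5.3]{KMR}, the $BV$ solution is then absolutely continuous, and $\dot\xi$ is a proximal normal to $Z$ at $x=u-\xi$ almost everywhere. Let $\xi^n$ be the solution with $x(2^{-n})=(2^{-n-2},0)$. The normals point towards the centres of the discs. Hence $x_1$ is nondecreasing, and
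\begin{equation}\label{push}
\dot x_1\ge x_1|\dot\xi_2|\quad\text{a.\,e.}
\end{equation}
As long as $x_1<1$, the point stays between the discs, so $|x_2|\le x_1^2$.

We claim that $x_1(2^{-k})\ge2^{-k-2}$ for $k=n,n-1,\dots,0$. Assume this for some $k\ge1$, and suppose that $x_1\le2^{-k-1}$ on all of $I_k$. Then $|x_2|\le4^{-k}/4$ there. So $\xi_2=\phi-x_2$ changes by at least $4^{-k}/2$ along each of the $2\cdot4^k$ sides of the teeth. By \eqref{push}, $\log x_1$ increases by at least $1>\log2$ on $I_k$, a contradiction. This proves the claim, and in particular $x_1(1)\ge1/4$.

Each $\xi^n$ is the limit of the algorithm on $[2^{-n},1]$. By Proposition \ref{key}, it satisfies \eqref{loc} with the continuous control $g$ and with $K$ independent of $n$. Extend $\xi^n$ as a constant to $[0,2^{-n}]$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a continuous function $\xi$ with $\xi(0)=0$ and $\xi_1(1)\le-1/4$. This function satisfies \eqref{loc} for $s>0$, and by continuity also for $s=0$. By Theorem \ref{dep}, it is the $BV$ solution on each $[\tau,1]$.

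The same construction with $x(2^{-n})=0$ gives $x\equiv0$, because all vertical vectors are normal to $Z$ at the origin. So $\xi=u$ is a second solution.
\end{proof}

The input $\phi$ has bounded $p$-variation for every $p>1$. Hence case (iii) has no non-convex analogue for any $p>1$.

\subsection{The exponent $3/2$}

\begin{theorem}\label{helix}
In each of the following situations there is a $1$-prox-regular moving set satisfying {\rm(R)}, {\rm(J)} and $\Ret_\Phi C<\infty$ with this property: a unique $BV$ solution exists on every $[0,\tau]$ with $\tau<1$, and $|\xi(t)|\to\infty$ as $t\to1-$.
\begin{itemize}
\item[\rm(a)] $X$ is infinite-dimensional, and $\Phi\in\F_{3/2}$ is a suitable function satisfying \eqref{O}.
\item[\rm(b)] $X=\R^3$, and $\Phi(s)=s^p$ with any $p>3/2$.
\end{itemize}
\end{theorem}

\begin{proof}
For integers $2\le n\le n'$, consider the rotating curves $\Gamma(\tau)=\gamma(\R,\tau)$, where
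\[
\gamma(x,\tau)=\Big(x,\ \big(4^{-k}\exp\big(\mathrm i(2^kx/k-8^k\tau)\big)\big)_{k=n}^{n'}\Big)\in\R\times\mathbb C^{n'-n+1}.
\]
Put $H=\sum_{k=n}^{n'}1/k$. Direct computation gives $|\gamma_{xx}|\le1$, $|\gamma_x|^2\le2$ and $\scal{\gamma_x,\gamma_\tau}=-H$. By Taylor's formula, a unit vector $\nu$ orthogonal to $\gamma_x(x_0,\tau)$ satisfies
\[
\scal{\nu,\gamma(x,\tau)-\gamma(x_0,\tau)}\le\tfrac12|x-x_0|^2\le\tfrac12|\gamma(x,\tau)-\gamma(x_0,\tau)|^2 .
\]
So $\Gamma(\tau)$ is $1$-prox-regular. The solution is $\gamma(x(\tau),\tau)$ with $\dot x=H/|\gamma_x|^2\ge H/2$, because its velocity is then orthogonal to $\gamma_x$. Moreover,
\[
d_H(\Gamma(\tau),\Gamma(\tau+h))^2\le\sum_k16^{-k}\min\{4,64^kh^2\}\le6h^{4/3}.
\]
We call this motion on $[0,2/H]$ a \emph{stage}. A stage is Lipschitz and stays within Hausdorff distance $2\cdot4^{-n}$ of the $x$-axis. It advances the first coordinate of every solution by at least $1$. Its retraction for the function $s^{3/2}$ is at most $8/H$.

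Let $\delta_1=1/4$ and $\delta_{j+1}\le\delta_j/4$. On $[1-2^{1-j},1-2^{-j})$ we run a time-rescaled stage which stays within $\delta_j/2$ of the axis, and we let $C(1)$ be the axis. The jumps have total size at most $1/3$. Thus (R) and (J) hold, and the first coordinate of $\xi$ tends to infinity. Also, $\Ret_\Phi C$ is at most $\sum_j\Phi(\delta_j)<\infty$ plus the sum of the $\Phi$-retractions of the stages. It remains to make this last sum finite.

(b) Take $n'=n$. The retraction of a stage for $s^p$ is at most $8n(2\cdot4^{-n})^{p-3/2}$, which is arbitrarily small for large $n$.

(a) We construct $\Phi$ together with the stages. Put $\Phi(s)=s$ for $s\ge\delta_1$. Suppose that $\Phi$ is defined on $[\delta_j,\infty)$, and put $m_j=\Phi(\delta_j)\delta_j^{-3/2}$. For stage $j$, choose $n$ with $2\cdot4^{-n}\le\delta_j/2$, and then $n'$ with $8m_j/H\le2^{-j}$. Let $L_j<\infty$ be the ordinary retraction of this stage. Choose $s_j<\delta_j$ and then $\delta_{j+1}\le s_j/4$ such that
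\[
m_js_j^{1/2}L_j\le2^{-j},\qquad m_js_j^{1/2}\log(s_j/\delta_{j+1})\ge1 .
\]
Put $\Phi(s)=m_js^{3/2}$ on $[s_j,\delta_j]$ and $\Phi(s)=m_js_j^{1/2}s$ on $[\delta_{j+1},s_j]$. Then $\Phi\in\F_{3/2}$, and \eqref{O} holds. For $s\le\delta_j$ we have $\Phi(s)\le m_js^{3/2}+m_js_j^{1/2}s$. So stage $j$ has $\Phi$-retraction at most $2^{1-j}$.
\end{proof}

In both situations $\xi^\pi$ has no uniform limit. Thus Theorem \ref{main}(ii) is false for $p=3/2$, and Theorem \ref{peano} does not extend to $p>3/2$.

\subsection{The exponent $2$ for convex sets}

\begin{theorem}
There is a compact convex moving set in $\R^2$, H\"older continuous with exponent $1/2$ in the Hausdorff distance, for which $\xi^\pi$ does not converge under refinement.
\end{theorem}

\begin{proof}
Identify $\R^2$ with $\mathbb C$, and let $C(t)=[-1,1]\exp(\mathrm i\psi(t))$ and $\xi_0=1$, where
\[
\psi(t)=\sum_{k\ge0}2^{-k/2}\dist(2^kt,\mathbb Z)
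\]
is a Takagi-type function, cf.\ \cite{Sch}. It is H\"older continuous with exponent $1/2$. If $\alpha_j$ are the increments of $\psi$ along $\pi$, then $|\xi^\pi(1)|=\prod_j|\cos\alpha_j|$.

By the intermediate value theorem, every division has refinements with $\sum\alpha_j^2$ arbitrarily small. For these, $|\xi^\pi(1)|$ is close to $1$.

On the dyadic division of level $n$, the difference quotients of $\psi$ are $\sum_{k<n}\pm2^{k/2}$, where the signs are the Rademacher functions. By orthogonality, $\sum\alpha_j^2=1-2^{-n}$. Adding a fixed finite set of points changes this sum by $O(2^{-n})$. So every division also has refinements with $|\xi^\pi(1)|$ close to $\exp(-1/2)$.
\end{proof}

Two questions about existence without \eqref{O} remain open: whether Theorem \ref{peano} holds in infinite dimension, and whether it holds for $p=3/2$ in finite dimension.

\end{document}
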